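\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\gG}{\mathcal{G}}
\newcommand{\gP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of Identifiability for Subordinate Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subordinate diffusion is a diffusion run on the clock of an independent L\'evy subordinator. Guo and Li proved that its transition density determines, up to a change of time unit, the diffusion and the values of the Laplace exponent on the spectrum. We give a short proof of this theorem and of its converse. If two models have the same density, their generators are functions of one operator and so commute. Evaluating the commutator on a cubic then shows that they are proportional. No eigenfunction is used, and both the assumption of discrete spectrum and the summability conditions in the converse can be dropped. We also include a direct proof of the limit theorems for the associated estimators.
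\end{abstract}

\bigskip
\noindent\emph{Keywords}: subordinate diffusions, identifiability, commuting generators, estimating functions.

\section{Introduction}
A random change of clock is one of the easiest ways to add jumps to a diffusion without losing the Markov property. The construction is due to \cite{Bochner}, and its theory is presented in \cite{SSV}. The resulting models are used in finance, for instance for commodity prices in \cite{LiLinetsky}. Only the time-changed process is observed in such applications, so any inference must begin by asking what its law reveals about the diffusion and the clock separately.

\cite{GuoLi} (hereafter GL) answer this question in their Theorem 2.1, on which their estimation method rests. The purpose of this paper is to give a simpler proof of that theorem, under fewer assumptions. The other three theorems of GL describe the large-sample behavior of their estimator, and we prove these in a separate section. We first set up the model and then compare our argument with earlier ones.

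\subsection{Subordinate Diffusions}
Let $X$ be a diffusion on an interval $I$ with end-points $l<r$, drift $\mu$ and diffusion coefficient $\sigma$. Write $\theta=(\mu,\sigma^2)$ and $a=\sigma^2/2$.

\begin{assumption}\label{as:diff}
(1) $\mu$ and $\sigma$ belong to $C^2(l,r)$, and $\sigma>0$ on $(l,r)$.

\noindent(2) $X$ is ergodic, with stationary density $q$ proportional to $a^{-1}\exp\int\mu/a$. An end-point is instantaneously reflecting if it belongs to $I$, and inaccessible otherwise.
\end{assumption}

This is the setting of GL without their requirement of a discrete spectrum. The formula for $q$ gives
\begin{equation}\label{eq:drift}
\mu=(aq)'/q.
\end{equation}
We use three textbook facts about a single diffusion; see \citet[Chapter 4]{ItoMcKean} and \citet[Part I, Chapter II]{BS}.
\begin{itemize}
\item[(D1)] The transition density is $k(t,x,y)q(y)$, where $k$ is positive and continuous on $(0,\infty)\times I\times I$, is symmetric in $(x,y)$, and satisfies $k(s+t,x,y)=\int_I k(s,x,z)k(t,z,y)q(z)dz$.
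\item[(D2)] The transition operators on $L^2(I,q)$ are $\gP_t=e^{t\gG}$, with $\gG\le0$ self-adjoint. Every $g\in C_c^2(l,r)$ is in the domain of $\gG$, and $\gG g=ag''+\mu g'$.
\item[(D3)] $I$ and $\theta$ determine the transition law. Hence, for $c>0$, the diffusion with coefficients $c\theta$ is $(X_{ct})_{t\ge0}$, which has stationary density $q$ and generator $c\gG$.
\end{itemize}

Let $T$ be an independent subordinator with drift $\gamma$ and L\'evy measure $\nu$, and put $\hat\omega(\lambda)=\int_0^\infty e^{-\lambda s}\nu(s,\infty)ds$ for $\lambda>0$. Then $E[e^{-\lambda T_t}]=e^{-t\phi(\lambda)}$, where $\phi(0)=0$ and, by Fubini's theorem,
\begin{equation}\label{eq:phi}
\phi(\lambda)=\gamma\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\nu(ds)=\lambda\big(\gamma+\hat\omega(\lambda)\big),\quad\lambda>0.
\end{equation}
By dominated convergence, $\hat\omega(\lambda)\to0$ as $\lambda\to\infty$.

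The subordinate diffusion is $Y_t=X_{T_t}$, and $(\theta,\gamma,\hat\omega)$ is its characteristics triplet. It has a transition density exactly when $T_t>0$ almost surely for $t>0$, so we assume this throughout. The map $\lambda\mapsto E[e^{-\lambda T_t}]$ is then a continuous decreasing bijection from $[0,\infty)$ onto $(0,1]$. Conditioning on $T_t$ gives the transition density and the transition operator of $Y$:
\begin{gather}
p^\phi(t,x,y)=k^\phi(t,x,y)q(y),\qquad k^\phi(t,x,y):=E[k(T_t,x,y)]\in(0,\infty],\label{eq:density}\\
\gP^\phi_t=E[e^{T_t\gG}]=e^{-t\phi(-\gG)}.\label{eq:operator}
\end{gather}
The kernel $k^\phi$ is symmetric in $(x,y)$. Since $T_{2t}$ is a sum of two independent copies of $T_t$, (D1) and Tonelli's theorem give
\begin{equation}\label{eq:CK}
k^\phi(2t,x,y)=\int_I k^\phi(t,x,z)k^\phi(t,y,z)q(z)dz\quad\text{for all }x,y\in I.
\end{equation}

\subsection{Issues and Related Literature}
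The heart of the problem is to show that two diffusions which give the same $p^\phi$ have proportional coefficients. We know of two earlier approaches, and both go through eigenfunctions.

The first is the spectral method of \cite{HST}, which recovers $\sigma$ from $q$ and an eigenpair $(\lambda,\varphi)$ through the identity $\sigma^2q\varphi'(x)=2\lambda\int_l^x\varphi q$. On a compact interval with reflection it was developed by \cite{GHR}, and by \cite{CT} for random sampling times. The last paper also writes the observed transition operator as a function of the generator, as in \eqref{eq:operator}. The method needs a nonconstant eigenfunction to exist, the flux $\sigma^2q\varphi'$ to vanish at the boundary, and control of the zeros of $\varphi'$.

The second uses commutation of the two generators. This idea goes back to \cite{HS}, and the proof in GL draws on that paper. GL first settle the compact case by the spectral method. For a general interval they introduce auxiliary diffusions reflected on compact subintervals, extend their eigenfunctions, and use commutation to return to the compact case. They match the stationary densities through an ergodicity lemma, and obtain the converse from a bilinear eigenfunction expansion.

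Our proof keeps the commutation idea and is simpler in three respects.
\begin{itemize}
\item[(1)] Commutation yields proportionality at once, by a computation at one interior point. This removes the eigenfunctions, their boundary behavior and zeros, the auxiliary diffusions and the division into cases.
\item[(2)] The stationary densities are matched by the symmetry of $k^\phi$, with no ergodic theorem.
\item[(3)] The converse follows from \eqref{eq:operator} and \eqref{eq:CK}, with no series whose convergence must be checked.
\end{itemize}
The tools themselves are classical. The computation in (1) is the comparison of leading coefficients familiar from the theory of commuting ordinary differential operators \citep{BC}. Using \eqref{eq:CK} to remove a null set is a standard device for heat kernels. What we contribute is the observation that these suffice.

For the limit theorems we claim no new method. We use the fixed-point argument that is standard for estimating functions (see \citealp{JS}) and the martingale approximation of \cite{Gordin}. Written out directly, they replace the chain of lemmas and quoted theorems in Section 4 of GL.

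\subsection{Organization of the Paper}
Section \ref{sec:id} states the identification theorem, whose complete proof is in the appendix. Section \ref{sec:CAN} treats the estimators. It contains its own proof and is not used elsewhere. Section \ref{sec:con} concludes.

We use the following rules of the functional calculus \citep[Chapter 13]{Rudin}. Let $R$ be self-adjoint and let $f,g$ be real Borel functions. Then $f(g(R))=(f\circ g)(R)$, and $f(R)g(R)v=(fg)(R)v$ whenever the left side is defined. If $f$ and $g$ are bounded and continuous on the spectrum of $R$, then $f(R)=g(R)$ if and only if they agree there.

\section{Identifiability of Subordinate Diffusions}\label{sec:id}
One ambiguity is always present.
\begin{example}
Fix $c>0$. Running the diffusion $(X_{ct})_{t\ge0}$ on the clock $T/c$ gives back $Y$. So the triplets $(\theta,\gamma,\hat\omega)$ and $(c\theta,\gamma/c,\hat\omega(\cdot/c)/c)$ have the same transition density.
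\end{example}

Consider now two models on $I$, indexed by $i=1,2$, that satisfy Assumption \ref{as:diff}. The key step is the following calculus lemma, in which $\gG_i$ is just the differential expression $a_i\partial_x^2+\mu_i\partial_x$.

\begin{lemma}\label{lem:cubic}
If $\gG_1\gG_2g=\gG_2\gG_1g$ for every $g\in C_c^\infty(l,r)$, then $a_2/a_1$ is constant.
\end{lemma}

\begin{thm}\label{thm:id}
Let $S$ be the spectrum of $-\gG_1$ and fix $\Delta>0$. Under Assumption \ref{as:diff}, the following are equivalent.
\begin{itemize}
\item[(i)] $p_1^\phi(\Delta,x,y)=p_2^\phi(\Delta,x,y)$ for almost all $(x,y)$.
\item[(ii)] For some $c>0$,
\begin{equation}\label{eq:scale}
\theta_2=c\theta_1,\qquad\gamma_1=c\gamma_2,\qquad\hat\omega_1(\lambda)=c\hat\omega_2(c\lambda)\quad\text{for all }\lambda\in S\setminus\{0\}.
\end{equation}
\item[(iii)] $p_1^\phi(t,x,y)=p_2^\phi(t,x,y)$ for all $t>0$ and all $x,y\in I$.
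\end{itemize}
\end{thm}

If $\gG_1$ has discrete spectrum $0=\lambda_0>\lambda_1>\cdots$, then $S\setminus\{0\}=\{-\lambda_n:n\ge1\}$. In that case (iii)$\Rightarrow$(ii) is the first half of Theorem 2.1 of GL, and (ii)$\Rightarrow$(iii) is the second half without its summability and boundedness conditions. Their Corollary 2.1 extends in the same way.

\begin{corollary}\label{cor:TS}
Let $\nu_i(ds)=C_is^{-1-\alpha_i}e^{-\eta_is}ds$ with $C_i,\eta_i>0$ and $0<\alpha_i<1$. The last condition in \eqref{eq:scale} holds if and only if $\alpha_1=\alpha_2$, $C_1=c^{\alpha_1}C_2$ and $\eta_1=\eta_2/c$.
\end{corollary}

\begin{remark}
GL write the last condition for all $n$. They define $\hat\omega$ only for positive arguments, so this means $n\ge1$. It cannot be extended to $n=0$ by continuity. To see this, take $a=1$ and $\mu=0$ on $[0,\pi]$ in both models, so that $S=\{n^2:n\ge0\}$. For $|\arg z|<\pi/4$, the function $h_z(s)=z(4\pi s^3)^{-1/2}e^{-z^2/(4s)}$ is integrable and has Laplace transform $e^{-z\sqrt\lambda}$. Put $w=h_7-\operatorname{Re}h_{7+2\pi\mathrm{i}}$, which is $O(s^{-5/2})$ at infinity, and take $\gamma_1=\gamma_2=1$, $\nu_1=w^+ds$ and $\nu_2=w^-ds$. Then
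\[
\phi_2(\lambda)-\phi_1(\lambda)=e^{-7\sqrt\lambda}\big(1-\cos(2\pi\sqrt\lambda)\big).
\]
This vanishes on $S$, so the densities agree, but $\hat\omega_2(0+)-\hat\omega_1(0+)=2\pi^2$.
\end{remark}

\section{Consistency and Asymptotic Normality}\label{sec:CAN}
Once the scale is fixed, let the model depend on a parameter $\beta$ in an open set $\Theta\subset\mathbb{R}^d$, with true value $\bar\beta$. Put $Z_i=(Y_{(i-1)\Delta},Y_{i\Delta})$. Stacking the two steps of GL's procedure gives an $\mathbb{R}^d$-valued estimating function $F_n(\beta)=\sum_{i=1}^nf(Z_i;\beta)$. In practice it is replaced by a numerical approximation $F_n^h$ with step size $h=h_n$. We write $\partial$ for the derivative in $\beta$, and use the operator norm for matrices. The hypotheses below are those used in Section 4 of GL.

\begin{assumption}\label{as:local}
$Y$ is stationary and $\gG$ has discrete spectrum. There is a closed ball $B\subset\Theta$ centered at $\bar\beta$ such that the following hold.

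\noindent(a) $f(z;\cdot)$ is $C^1$ on $B$, $E\sup_B\|\partial f(Z_1;\cdot)\|<\infty$, and $A=E[\partial f(Z_1;\bar\beta)]$ is invertible.

\noindent(b) $f(Z_1;\bar\beta)$ is square-integrable and has mean zero.

\noindent(c) $F_n^h$ is $C^1$ on $B$ and $h_n\to0$. For some $p,\tilde p>0$ and a continuous function $C$ on $\Theta$, almost surely $\|F_n^h-F_n\|\le Cnh_n^p$ on $\Theta$ and $\|\partial F_n^h-\partial F_n\|\le Cnh_n^{\tilde p}$ on $B$.
\end{assumption}

\begin{assumption}\label{as:global}
On $\Theta$, $f(Z_1;\cdot)$ is continuous and locally dominated by an integrable random variable, and $E[f(Z_1;\beta)]\ne0$ for $\beta\ne\bar\beta$.
\end{assumption}

As $X$ is ergodic, the eigenvalue $0$ of $\gG$ is simple. By \eqref{eq:operator}, $\gP_\Delta^\phi$ therefore has norm $e^{-\Delta\phi(-\lambda_1)}<1$ on functions of mean zero. So the sequence $(Z_i)$ is ergodic, and with $\mathfrak{f}(x)=E[f(Z_1;\bar\beta)\mid Y_0=x]$ the series $u=\sum_{j\ge0}(\gP_\Delta^\phi)^j\mathfrak{f}$ converges in $L^2(I,q)$. Define
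\[
M_i=f(Z_i;\bar\beta)+u(Y_{i\Delta})-u(Y_{(i-1)\Delta}),\qquad\Sigma=E[M_1M_1^\top].
\]

\begin{thm}\label{thm:CAN}
Under Assumptions \ref{as:diff} and \ref{as:local}, there is a ball $B_0$ around $\bar\beta$ in which, almost surely for large $n$, $F_n$ has exactly one zero $\hat\beta_n$ and $F_n^h$ has exactly one zero $\hat\beta_n^h$. Almost surely, both converge to $\bar\beta$ and $\|\hat\beta_n^h-\hat\beta_n\|=O(h_n^p)$. Moreover,
\[
\sqrt n(\hat\beta_n-\bar\beta)\to\mathcal{N}\big(0,A^{-1}\Sigma(A^{-1})^\top\big)
\]
in distribution, and the same holds for $\hat\beta_n^h$ if $\sqrt n\,h_n^p\to0$. If Assumption \ref{as:global} also holds and $K\subset\Theta$ is compact, then almost surely for large $n$ neither function has another zero in $K$.
\end{thm}

\begin{proof}
Multiplying $f$ and $F_n^h$ by $A^{-1}$, we may assume $A=\Id$. Let $H_n$ stand for either $F_n/n$ or $F_n^h/n$. By the ergodic theorem and (c), almost surely $H_n(\bar\beta)\to0$ and, for all small rational $\epsilon>0$,
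\begin{equation}\label{eq:deriv}
\limsup_n\sup_{\|\beta-\bar\beta\|\le\epsilon}\|\partial H_n(\beta)-\Id\|\le\rho(\epsilon):=E\sup_{\|\beta-\bar\beta\|\le\epsilon}\|\partial f(Z_1;\beta)-\partial f(Z_1;\bar\beta)\|.
\end{equation}
By dominated convergence, $\rho(\epsilon)\to0$ as $\epsilon\to0$. Let $B_0\subset B$ be the closed ball around $\bar\beta$ of a rational radius $\epsilon$ with $\rho(\epsilon)<1/2$. For large $n$, the map $\beta\mapsto\beta-H_n(\beta)$ is $\frac12$-Lipschitz on $B_0$ and moves $\bar\beta$ by at most $\epsilon/2$, so it sends $B_0$ into itself. Thus $H_n$ has exactly one zero $b_n$ in $B_0$, and
\[
\|\beta-b_n\|\le2\|H_n(\beta)\|,\qquad\beta\in B_0.
\]
Taking $\beta=\bar\beta$ gives consistency. Taking $H_n=F_n/n$ and $\beta=\hat\beta_n^h$ gives $\|\hat\beta_n^h-\hat\beta_n\|\le2h_n^p\max_BC$.

Next, $J_n\sqrt n(\hat\beta_n-\bar\beta)=-F_n(\bar\beta)/\sqrt n$, where $J_n$ is the average of $\partial F_n/n$ over the segment from $\bar\beta$ to $\hat\beta_n$. By \eqref{eq:deriv}, $J_n\to\Id$. Since $u=\mathfrak{f}+\gP_\Delta^\phi u$, the $M_i$ are stationary, ergodic, square-integrable martingale differences. For any such sequence, $n^{-1/2}\sum_{i\le n}M_i\to\mathcal{N}(0,\Sigma)$ \citep{Billingsley}. As $F_n(\bar\beta)=\sum_{i\le n}M_i+u(Y_0)-u(Y_{n\Delta})$, the limit law of $\hat\beta_n$ follows. The bound $O(h_n^p)$ carries it over to $\hat\beta_n^h$.

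Finally, let $\beta\ne\bar\beta$ and $\delta=\|E[f(Z_1;\beta)]\|>0$. Dominated convergence gives a compact neighborhood $U\subset\Theta$ of $\beta$ with $E\sup_U\|f(Z_1;\cdot)-f(Z_1;\beta)\|\le\delta/2$. By the ergodic theorem and (c), $\liminf_n\inf_U\|H_n\|\ge\delta/2$ almost surely. Finitely many such neighborhoods cover the compact set $K\setminus\operatorname{int}B_0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:CAN} covers Theorems 4.1--4.3 of GL, with two points of interpretation. First, they state uniqueness on bounded subsets of $\Theta$. Their proof uses continuity of $f$ and uniform convergence on compact subsets, and we have made both explicit. Second, $\Sigma$ is the matrix in their Proposition 4.2, except that in its upper left block they evaluate $u$ at $Y_0$ instead of $Y_\Delta$. We take this to be a misprint.
\end{remark}

\section{Conclusions}\label{sec:con}
The transition operator of a subordinate diffusion is an injective function of the diffusion generator. Two generators that lead to the same operator must therefore commute, and in one dimension the leading term of their commutator forces them to be proportional. This proves the identification theorem for any type of spectrum, from the density at a single sampling interval.

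\appendix
\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{lem:cubic}}: Fix $x_0\in(l,r)$ and choose $g\in C_c^\infty(l,r)$ equal to $(x-x_0)^3/6$ near $x_0$. Near $x_0$,
\[
\gG_2g(x)=a_2(x)(x-x_0)+\tfrac12\mu_2(x)(x-x_0)^2.
\]
At $x_0$ this function has first derivative $a_2$ and second derivative $2a_2'+\mu_2$, so
\[
\gG_1\gG_2g(x_0)=\big(2a_1a_2'+a_1\mu_2+a_2\mu_1\big)(x_0).
\]
Exchanging the indices and subtracting gives $a_1a_2'-a_2a_1'=0$ at $x_0$. Hence $(a_2/a_1)'=0$ on $(l,r)$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:id}}: The implication (iii)$\Rightarrow$(i) is trivial.

\smallskip
\noindent``(i)$\Rightarrow$(ii)'': Step 1 (the stationary density). The kernels $k_i^\phi(\Delta,\cdot,\cdot)$ are positive, symmetric and almost everywhere finite. Using (i) at $(x,y)$ and at $(y,x)$, we get from \eqref{eq:density}
\[
\frac{q_1(y)}{q_2(y)}=\frac{k_2^\phi(\Delta,x,y)}{k_1^\phi(\Delta,x,y)}=\frac{q_1(x)}{q_2(x)}\quad\text{for almost all }(x,y).
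\]
So the continuous probability densities $q_1$ and $q_2$ are proportional, and hence equal. Call them $q$.

\smallskip
\noindent Step 2 (the diffusion). Put $\psi_i=e^{-\Delta\phi_i}$. By (i) and \eqref{eq:operator}, we have a single self-adjoint operator on $L^2(I,q)$,
\begin{equation}\label{eq:R}
R:=\psi_1(-\gG_1)=\psi_2(-\gG_2).
\end{equation}
Each $\psi_i$ is a decreasing bijection onto $(0,1]$, so $-\gG_i=\psi_i^{-1}(R)$. Being functions of the same operator, $\gG_1$ and $\gG_2$ commute on every vector on which both products are defined. This includes every $g\in C_c^\infty(l,r)$, by (D2) and because $\gG_ig\in C_c^2(l,r)$. The functions $\gG_1\gG_2g$ and $\gG_2\gG_1g$ are continuous, so they agree at every point. Lemma \ref{lem:cubic} gives $a_2=ca_1$ for some $c>0$, and \eqref{eq:drift} then gives $\mu_2=c\mu_1$.

\smallskip
\noindent Step 3 (the clock). By (D3), $\gG_2=c\gG_1$. So \eqref{eq:R} says that $\phi_1(\lambda)=\phi_2(c\lambda)$ on $S$, and by \eqref{eq:phi},
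\[
\gamma_1+\hat\omega_1(\lambda)=c\gamma_2+c\hat\omega_2(c\lambda),\qquad\lambda\in S\setminus\{0\}.
\]
The set $S$ is unbounded because $\gG_1$ is: for nonzero $g\in C_c^\infty(l,r)$, the norm of $\gG_1(g(x)\sin mx)$ grows like $m^2$. Letting $\lambda\to\infty$ in $S$ gives $\gamma_1=c\gamma_2$, and the rest of \eqref{eq:scale} follows by subtraction.

\smallskip
\noindent``(ii)$\Rightarrow$(iii)'': By (D3) and \eqref{eq:phi}, the models have the same $q$, $\gG_2=c\gG_1$, and $\phi_1(\lambda)=\phi_2(c\lambda)$ on $S$. By \eqref{eq:operator}, they have the same operator $\gP_t^\phi$ for every $t>0$.

It remains to pass from operators to pointwise values. Let $f\in C_c(I)$. In either model, $\gP_sf$ is continuous by (D1) and bounded by $\sup|f|$. Its average over the law of $T_t$, which is $x\mapsto\int_Ik_i^\phi(t,x,z)f(z)q(z)dz$, is therefore continuous too. These two functions agree almost everywhere, hence everywhere. As $f$ is arbitrary, for every $x\in I$ we have $k_1^\phi(t,x,\cdot)=k_2^\phi(t,x,\cdot)$ almost everywhere. Now \eqref{eq:CK} gives $k_1^\phi(2t,x,y)=k_2^\phi(2t,x,y)$ for all $t,x,y$, and (iii) follows from \eqref{eq:density}.\qed

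\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:TS}}: Here $\lambda\hat\omega_i(\lambda)=K_i[(\lambda+\eta_i)^{\alpha_i}-\eta_i^{\alpha_i}]$, with $K_i=-C_i\Gamma(-\alpha_i)>0$. Writing $\eta=\eta_2/c$, the condition reads
\[
K_1\big[(\lambda+\eta_1)^{\alpha_1}-\eta_1^{\alpha_1}\big]=c^{\alpha_2}K_2\big[(\lambda+\eta)^{\alpha_2}-\eta^{\alpha_2}\big],\qquad\lambda\in S.
\]
The stated relations clearly imply it. Conversely, comparing growth as $\lambda\to\infty$ in $S$ gives $\alpha_1=\alpha_2=:\alpha$ and $C_1=c^\alpha C_2$. Then $\eta_1^\alpha-\eta^\alpha=(\lambda+\eta_1)^\alpha-(\lambda+\eta)^\alpha$ on $S$. The right side tends to $0$ because $\alpha<1$, so $\eta_1=\eta$.\qed

\end{document}
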